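\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\ox}{\otimes}
\newcommand{\K}{\mathcal K}
\newcommand{\Wdl}{\mathsf{Wdl}}
\newcommand{\Bf}{\mathsf{Bf}}

\begin{document}

\title{A short proof of the bilinear factorization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm and G\'omez-Torrecillas showed that, in any bicategory whose idempotent
2-cells split, weak distributive laws and bilinear factorizations of monads form
biequivalent bicategories. We give a short, self-contained proof. It rests on one
identity, relating the product induced by the law to the product of the factorized
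monad. This identity gives the correspondence of objects. It also shows that the
monad is presented by its two factors and a commutation relation. The axiom for a
morphism of weak distributive laws is this relation, read in a monoid of Kleisli maps.
\end{abstract}

\maketitle

\section*{Introduction}

For monads $A$ and $B$ in a bicategory, a \emph{distributive law} \cite{Beck} is a
rule $A\ox B\to B\ox A$ for exchanging them which makes $B\ox A$ a monad, their
\emph{wreath product}. Wreath products can be recognized by a factorization property:
they are the monads $R$ with homomorphisms $\alpha:A\to R\leftarrow B:\beta$ for which
the induced 2-cell $\pi:B\ox A\to R$ is invertible.

Caenepeel and De Groot \cite{CDG} and Street \cite{StWeak} relaxed the unit axioms of a
distributive law. Their \emph{weak distributive laws} produce a monad on a retract of
$B\ox A$, the \emph{weak wreath product}. B\"ohm and G\'omez-Torrecillas \cite{BG} found
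the matching factorization property: $\pi$ need only have a section $\iota$ which is a
$B$-$A$ bimodule map. Their main theorem \cite[Theorem 1.12]{BG} says that, if idempotent
2-cells split, these \emph{bilinear factorizations} and weak distributive laws form
biequivalent bicategories.

The purpose of this note is to give a simpler proof of that theorem, in the same
generality. Most of the proof in \cite{BG} concerns 1-cells. One pair of diagrams shows
that a morphism of factorizations gives a morphism of laws. For the converse, a 2-cell is
written down and its four axioms are checked separately, multiplicativity by a full-page
diagram. We replace all of this by the observation that $R$ is presented by $A$, $B$ and the
relation $ab=\Psi(a\ox b)$, where $\Psi$ is the law. A morphism of laws is a pair of
homomorphisms, from $A$ and from $B$ to a suitable monoid, which satisfies this relation.
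So it is the same thing as a homomorphism from $R$. Both directions follow at once, and
the argument takes no more work for general 1-cells than for maps of algebras.

Several ingredients are known. The constructions on objects are those of
\cite{CDG,StWeak,BG}, and the passage from a central element to a monad on a retract is
the preunit argument of \cite{CDG}; see also \cite[Section 2]{BWeak}. The identity
\eqref{eq:key} on which we rely appears in the proof of \cite[Theorem 1.8]{BG}, and for
weak crossed products in \cite[Section 1]{FGR}. Universal properties with respect to
algebra maps were given in \cite{CIMZ} for smash products and in \cite[Section 1]{FGR} for
weak crossed products. Generalized elements are standard, and the product in Paragraph
\ref{par:kleisli} is a form of the Kleisli composition used in \cite{LS}. What is added
here is the reduction of the biequivalence to the universal property, and a short derivation
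of every step from the axioms. We know of no other proof of the biequivalence than that in
\cite{BG}. The paper \cite{BIter} refers to \cite{BG} for the proof of the factorization
criterion. Goubault-Larrecq \cite{GL} proves, by direct computation, an analogous
correspondence between laws and retractions for a different notion of weak distributive
law, in which one of Beck's unit axioms is kept and the other is dropped.

Section \ref{sec:proof} contains the whole proof and uses none of the results just
mentioned. Objects are treated in Theorems \ref{thm:product} and \ref{thm:law}, the
universal property is Proposition \ref{prop:univ}, and the biequivalence is Theorem
\ref{thm:main}. Section \ref{sec:examples} illustrates the argument for algebras over a
commutative ring.

\section{Weak wreath products and their morphisms}\label{sec:proof}

Let $\K$ be a bicategory. We suppress its associativity and unit constraints, as the
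coherence theorem \cite{MP} allows. We write $\ox$ for horizontal and $\circ$ for vertical
composition, and denote the identity 2-cell of a 1-cell $M$ by $M$. Juxtaposition is
reserved for products and actions.

\begin{para}\label{par:elements}\textbf{Elements.}
An \emph{element} of a 1-cell $M$ is a 2-cell $x:Y\to M$ with arbitrary domain. For a
2-cell $h:M\to N$ we write $h(x):=h\circ x$. The elements of a monad $(M,\mu_M,\eta_M)$
form a (possibly large) monoid, with $xy:=\mu_M\circ(x\ox y)$ and $1:=\eta_M$. A 2-cell
between monads on the same object is a \emph{homomorphism} if it preserves these
operations. For monads $A$ and $B$ on the same object, the letters $a$, $b$ and $x,y$ will
stand for elements of $A$, $B$ and $B\ox A$ respectively. The bimodule structure of
$B\ox A$ is written
\[
bxa:=(\mu_B\ox\mu_A)\circ(b\ox x\ox a),\qquad\text{so that}\qquad
b'(b\ox a)a'=b'b\ox aa'.
\]

In each identity below the same variables occur on both sides, once each and in the same
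order. By the interchange law, each side is then a fixed 2-cell precomposed with the
$\ox$-product of the variables. So the identity holds for all elements as soon as it holds
for identity 2-cells, and it is just an equation between 2-cells. The identity 2-cell of
$B\ox A$ is the $\ox$-product of those of $B$ and $A$. Hence \emph{an identity in $x$ need
only be checked for $x=b\ox a$}.
\end{para}

\begin{para}\textbf{Weak distributive laws.}
Any 2-cell $\Psi:A\ox B\to B\ox A$ defines a product
$x*y:=(\mu_B\ox\mu_A)\circ(B\ox\Psi\ox A)\circ(x\ox y)$ on $B\ox A$. Thus
\begin{equation}\label{eq:star}
(b\ox a)*(b'\ox a')=b\,\Psi(a\ox b')\,a',\qquad\text{whence}\qquad
(bx)*(ya)=b(x*y)a .
\end{equation}
Following \cite{CDG,StWeak}, $\Psi$ is a \emph{weak distributive law} if
\begin{align*}
\Psi\circ(\mu_A\ox B)&=(B\ox\mu_A)\circ(\Psi\ox A)\circ(A\ox\Psi),\\
\Psi\circ(A\ox\mu_B)&=(\mu_B\ox A)\circ(B\ox\Psi)\circ(\Psi\ox B),\\
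(B\ox\mu_A)\circ(\Psi\ox A)\circ(\eta_A\ox B\ox A)
&=(\mu_B\ox A)\circ(B\ox\Psi)\circ(B\ox A\ox\eta_B).
\end{align*}
Let $e$ be the 2-cell in the last line (denoted $\overline\Psi$ in \cite{BG}) and put
$u:=1\ox1$. In terms of elements the three axioms read
\begin{equation}\label{eq:wdl}
\begin{gathered}
\Psi(a'a\ox b)=(1\ox a')*\Psi(a\ox b),\qquad
\Psi(a\ox bb')=\Psi(a\ox b)*(b'\ox 1),\\
u*x=x*u,
\end{gathered}
\end{equation}
and $e(x)=u*x$.
\end{para}

\begin{lemma}\label{lem:assoc}
(See \cite{CDG,StWeak}.) For a weak distributive law, $*$ is associative and
\begin{equation}\label{eq:absorb}
e(x)*y=x*e(y)=e(x*y)=x*y.
\end{equation}
In particular, $e$ is idempotent.
\end{lemma}

\begin{proof}
Let $b''$ act on the left and $a''$ on the right of the first axiom in \eqref{eq:wdl}. By
\eqref{eq:star} this gives the first of the following identities, for $x=b''\ox a'$ and
$y=b\ox a''$. The second comes from the second axiom in the same way.
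\[
(xa)*y=x*((1\ox a)*y),\qquad x*(by)=(x*(b\ox1))*y.
\]
Together with \eqref{eq:star}, they give associativity:
\begin{align*}
(x*(b\ox a))*y&=\big((x*(b\ox 1))a\big)*y=(x*(b\ox1))*((1\ox a)*y)\\
&=x*\big(b((1\ox a)*y)\big)=x*((b\ox a)*y).
\end{align*}
For $a=1$ the first identity says $x*y=x*u*y$. Since $u$ is central, this is
\eqref{eq:absorb}. Finally, $e(e(x))=e(u*x)=u*x=e(x)$.
\end{proof}

\begin{para}\textbf{Bilinear factorizations.}
For homomorphisms of monads $\alpha:A\to R\leftarrow B:\beta$, put
$\pi:=\mu_R\circ(\beta\ox\alpha)$, so that $\pi(b\ox a)=\beta(b)\alpha(a)$. The triple
$(\alpha,\beta,\iota)$ is a \emph{bilinear factorization} of $R$ \cite{BG} if
$\iota:R\to B\ox A$ is a 2-cell such that
\[
\pi(\iota(r))=r\qquad\text{and}\qquad \iota(\beta(b)\,r\,\alpha(a))=b\,\iota(r)\,a .
\]
Its \emph{associated law} is $\Psi:=\iota\circ\mu_R\circ(\alpha\ox\beta)$, that is,
$\Psi(a\ox b)=\iota(\alpha(a)\beta(b))$. The rest of the proof turns on the identity
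\begin{equation}\label{eq:key}
x*y=\iota(\pi(x)\pi(y)).
\end{equation}
\end{para}

\begin{theorem}\label{thm:product}
(See \cite[Theorem 2.4]{StWeak} and \cite[Theorem 1.6]{BG}.) Let $\Psi$ be a weak
distributive law whose idempotent splits through a 1-cell $R$, say $e=\iota\circ\pi$ and
$\pi\circ\iota=R$. Then
\[
rs:=\pi(\iota(r)*\iota(s)),\qquad 1:=\pi(u),\qquad
\alpha(a):=\pi(1\ox a),\qquad \beta(b):=\pi(b\ox1)
\]
make $R$ a monad, the \emph{weak wreath product}, and $(\alpha,\beta,\iota)$ is a bilinear
factorization of $R$ with associated law $\Psi$.
\end{theorem}

\begin{proof}
By \eqref{eq:absorb}, $\iota(\pi(x)\pi(y))=e(e(x)*e(y))=x*y$. So \eqref{eq:key} holds, and
hence $\pi(x)\pi(y)=\pi(x*y)$. Every element of $R$ has the form $\pi(x)$. Therefore the
product of $R$ is associative, and $\pi(u)$ is a unit because $\pi(e(x))=\pi(x)$.

By \eqref{eq:key} and \eqref{eq:star},
\[
\iota(\pi(x)\alpha(a))=x*(ua)=(x*u)a=(u*x)a=u*(xa).
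\]
The last two terms are $\iota(\pi(x))a$ and $\iota(\pi(xa))$. So $\iota$ is right
$A$-linear, and $\pi(x)\alpha(a)=\pi(xa)$. Taking $x=1\ox a'$ shows that $\alpha$ is
multiplicative, and it is unital by definition. Taking $x=b\ox1$ shows that
$\beta(b)\alpha(a)=\pi(b\ox a)$. Symmetrically, $\iota$ is left $B$-linear and $\beta$ is
a homomorphism. Lastly, \eqref{eq:key} gives
$\iota(\alpha(a)\beta(b))=(1\ox a)*(b\ox1)=\Psi(a\ox b)$.
\end{proof}

\begin{theorem}\label{thm:law}
(See \cite[Theorem 1.8]{BG}.) The law $\Psi$ associated to a bilinear factorization
$(\alpha,\beta,\iota)$ of $R$ satisfies \eqref{eq:key}. It is a weak distributive law with
$e=\iota\circ\pi$, and $R$ is its weak wreath product.
\end{theorem}

\begin{proof}
Bilinearity of $\iota$ gives \eqref{eq:key}:
\[
(b\ox a)*(b'\ox a')=b\,\iota(\alpha(a)\beta(b'))\,a'
=\iota(\beta(b)\alpha(a)\beta(b')\alpha(a')).
\]
By \eqref{eq:key}, the two sides of each of the three axioms \eqref{eq:wdl} are equal to
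\[
\iota(\alpha(a')\alpha(a)\beta(b)),\qquad
\iota(\alpha(a)\beta(b)\beta(b')),\qquad \iota(\pi(x)),
\]
respectively. Also $rs=\pi(\iota(r)*\iota(s))$ and $1=\pi(u)$, which is the last claim.
\end{proof}

\begin{para}\label{par:kleisli}\textbf{Monad morphisms as homomorphisms.}
Let $T$ be a monad on an object $X$ and let $V:X\to X'$ be a 1-cell. Let $E(V,T)$ consist
of all pairs of a 1-cell $Y:X'\to X'$ and a 2-cell $\sigma:Y\ox V\to V\ox T$; we omit $Y$
from the notation. For such a $\sigma$ and for $\tau:Z\ox V\to V\ox T$, put
\[
\sigma\tau:=(V\ox\mu_T)\circ(\sigma\ox T)\circ(Y\ox\tau):\ Y\ox Z\ox V\to V\ox T,
\qquad 1:=V\ox\eta_T.
\]
By the interchange law and the monad axioms of $T$, this makes $E(V,T)$ a monoid. If
$\gamma:T\to\tilde T$ is a homomorphism, then composing with $V\ox\gamma$ is a map of
monoids $E(V,T)\to E(V,\tilde T)$.

For an element $m$ of $Y$ write $\sigma[m]:=\sigma\circ(m\ox V)$. The interchange law gives
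$\sigma[m]\tau[n]=(\sigma\tau)[m\ox n]$, so the rule of Paragraph \ref{par:elements} also
applies to identities in $E(V,T)$.

Let $M$ be a monad on $X'$. A 2-cell $f:M\ox V\to V\ox T$ is a \emph{monad morphism}
\cite{StFormal} if
\[
f\circ(\mu_M\ox V)=(V\ox\mu_T)\circ(f\ox T)\circ(M\ox f)\quad\text{and}\quad
f\circ(\eta_M\ox V)=V\ox\eta_T .
\]
These conditions say precisely that $f[mn]=f[m]f[n]$ and $f[1]=1$. In particular,
$(V\ox\gamma)\circ f$ is then a monad morphism too.
\end{para}

\begin{proposition}\label{prop:univ}
Let $(\alpha,\beta,\iota)$ be a bilinear factorization of a monad $R$ on $X'$, with
associated law $\Psi$. Let $f:A\ox V\to V\ox T$ and $g:B\ox V\to V\ox T$ be monad
morphisms, and let $\varphi:=gf$ be their product in $E(V,T)$, so that
$\varphi[b\ox a]=g[b]f[a]$. There is a monad morphism $\varrho:R\ox V\to V\ox T$ with
\[
\varrho[\alpha(a)]=f[a]\qquad\text{and}\qquad\varrho[\beta(b)]=g[b]
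\]
if and only if
\begin{equation}\label{eq:rel}
f[a]g[b]=\varphi[\Psi(a\ox b)].
\end{equation}
It is then unique, and given by $\varrho[r]=\varphi[\iota(r)]$.
\end{proposition}

\begin{proof}
If $\varrho$ exists, then $\varrho[\pi(b\ox a)]=g[b]f[a]$, that is,
$\varrho[\pi(x)]=\varphi[x]$. Taking $x=\iota(r)$ gives the formula for $\varrho$. Taking
$r=\alpha(a)\beta(b)$ in that formula gives \eqref{eq:rel}.

Conversely, assume \eqref{eq:rel}. Since $f$ and $g$ are multiplicative,
$\varphi[bxa]=g[b]\varphi[x]f[a]$. Hence
\[
\varphi[(b\ox a)*(b'\ox a')]=g[b]\,\varphi[\Psi(a\ox b')]\,f[a']=g[b]f[a]g[b']f[a'],
\]
that is, $\varphi[x*y]=\varphi[x]\varphi[y]$. Put $\varrho:=\varphi\circ(\iota\ox V)$.
By \eqref{eq:key},
\[
\varrho[\pi(x)\pi(y)]=\varphi[x]\varphi[y].
\]
For $y=u$ this says $\varrho[\pi(x)]=\varphi[x]$. As every element of $R$ has the form
$\pi(x)$, these two equations show that $\varrho$ is multiplicative. Taking $x=u$,
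$x=1\ox a$ and $x=b\ox1$ in the latter gives $\varrho[1]=1$ and the two required equations.
\end{proof}

\begin{para}\textbf{The two bicategories.}
We recall the definitions from \cite[Paragraphs 1.9--1.11]{BG}. Primes mark the data of the
target of a 1-cell.

The objects of $\Wdl(\K)$ are the weak distributive laws in $\K$. A 1-cell
$\Psi\to\Psi'$ is a 1-cell $V$ of $\K$ with monad morphisms $\xi:A'\ox V\to V\ox A$ and
$\zeta:B'\ox V\to V\ox B$ satisfying
\begin{equation}\label{eq:W}
(V\ox\Psi)\circ(\xi\ox B)\circ(A'\ox\zeta)
=(V\ox e)\circ(\zeta\ox A)\circ(B'\ox\xi)\circ(\Psi'\ox V).
\end{equation}

The objects of $\Bf(\K)$ are the bilinear factorizations in $\K$. A 1-cell is a 1-cell $V$
of $\K$ with monad morphisms $\xi:A'\ox V\to V\ox A$, $\zeta:B'\ox V\to V\ox B$ and
$\varrho:R'\ox V\to V\ox R$ satisfying
\begin{equation}\label{eq:B}
\varrho\circ(\alpha'\ox V)=(V\ox\alpha)\circ\xi,\qquad
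\varrho\circ(\beta'\ox V)=(V\ox\beta)\circ\zeta .
\end{equation}

In both bicategories, a 2-cell is a 2-cell $\omega:V\to\tilde V$ of $\K$ which commutes
with each of the given monad morphisms. For $\xi$ this means
$(\omega\ox A)\circ\xi=\tilde\xi\circ(A'\ox\omega)$, and likewise for the others. The
1-cells are composed componentwise as monad morphisms, and the 2-cells as in $\K$.

Let $F$ send a bilinear factorization to its associated law, a 1-cell
$(V,\xi,\zeta,\varrho)$ to $(V,\xi,\zeta)$, and a 2-cell to itself.
\end{para}

\begin{theorem}\label{thm:main}
(See \cite[Theorem 1.12 and Remark 1.13]{BG}.) For any bicategory $\K$, these assignments
define a strict pseudofunctor $F:\Bf(\K)\to\Wdl(\K)$ which is an isomorphism on each hom
category. The objects in its image are exactly the weak distributive laws whose idempotent
splits. In particular, if idempotent 2-cells split in $\K$, then $F$ is a biequivalence.
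\end{theorem}

\begin{proof}
The claims about objects are Theorems \ref{thm:product} and \ref{thm:law}.

Fix two bilinear factorizations, with associated laws $\Psi$ and $\Psi'$, and any monad
morphisms $\xi:A'\ox V\to V\ox A$ and $\zeta:B'\ox V\to V\ox B$. The monad morphisms
$f:=(V\ox\alpha)\circ\xi$ and $g:=(V\ox\beta)\circ\zeta$ have the following products in
$E(V,R)$, by the interchange law:
\[
fg=\big(V\ox(\mu_R\circ(\alpha\ox\beta))\big)\circ(\xi\ox B)\circ(A'\ox\zeta),\qquad
gf=(V\ox\pi)\circ(\zeta\ox A)\circ(B'\ox\xi).
\]
Since $\Psi=\iota\circ\mu_R\circ(\alpha\ox\beta)$ and $e=\iota\circ\pi$, condition
\eqref{eq:W} reads
\[
(V\ox\iota)\circ(fg)=(V\ox\iota)\circ(gf)\circ(\Psi'\ox V).
\]
As $V\ox\iota$ is a split monomorphism, this is equivalent to the relation \eqref{eq:rel}
for $\Psi'$. Apply Proposition \ref{prop:univ} to the factorization of $R'$, with $T=R$. It
shows that \eqref{eq:W} holds if and only if some monad morphism $\varrho$ satisfies
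\eqref{eq:B}, and that $\varrho$ is then unique. Thus $F$ is well defined and bijective on
the 1-cells between the two factorizations.

The same proposition gives
\[
\varrho=(V\ox\pi)\circ(\zeta\ox A)\circ(B'\ox\xi)\circ(\iota'\ox V).
\]
A 2-cell $\omega$ of $\Wdl(\K)$ commutes with the two middle factors by definition, and with
the two outer ones by the interchange law. So it commutes with $\varrho$, and $F$ is
bijective on 2-cells.

On 1-cells and 2-cells $F$ only forgets $\varrho$, so it strictly preserves compositions,
identities and constraints. If idempotent 2-cells split, then $F$ is also surjective on
objects, hence a biequivalence.
\end{proof}

\begin{remark}
Since $e(b\ox a)=\Psi(1\ox b)a=b\Psi(a\ox1)$, the idempotent $e$ is an identity exactly when
$\Psi(1\ox b)=b\ox1$ and $\Psi(a\ox1)=1\ox a$, that is, when $\Psi$ is a distributive law in
the sense of \cite{Beck}. So, for any $\K$, Theorem \ref{thm:main} restricts to a
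biequivalence between factorizations with invertible $\pi$ and distributive laws.
\end{remark}

\section{Examples: Algebras over a commutative ring}\label{sec:examples}

Now let $\K$ be the monoidal category of modules over a nonzero commutative ring $k$,
regarded as a bicategory with one object. Its monads are the $k$-algebras. Nothing in this
section is needed for the proof above.

\begin{para}\textbf{Generators and relations.}
For $V=k$, Proposition \ref{prop:univ} describes the algebra maps out of $R$. It says that
$R$ is the quotient of the free product of $A$ and $B$ by the relations
\[
ab=\sum_i b_ia_i,\qquad\text{where}\quad\Psi(a\ox b)=\sum_i b_i\ox a_i,
\]
for ordinary elements $a\in A$ and $b\in B$; compare \cite[Section 1]{FGR}. For $T=k$, a
monad morphism $R\ox V\to V$ is a left $R$-action on $V$. The proposition then says that an
$R$-module is a $k$-module with actions of $A$ and $B$ obeying the same relations; compare
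\cite[Proposition 3.7]{BWeak}. The 1-cells of $\Wdl(\K)$ include both of these cases when
$T$ is taken to be a weak wreath product.
\end{para}

\begin{para}\textbf{Two sections of one multiplication.}
Let $A=B=R$ be the algebra of $2\times2$ matrices, with matrix units $E_{ij}$, and let
$\alpha$ and $\beta$ be identity maps. The multiplication $\pi$ has the bimodule sections
$\iota_j(r)=\sum_i rE_{ij}\ox E_{ji}$ for $j=1,2$. They give distinct laws
$\Psi_j(a\ox b)=\iota_j(ab)$. The section does not occur in \eqref{eq:B}, so identity maps
form an isomorphism between the two factorizations, and hence between the two laws. Without
the idempotent, \eqref{eq:W} would require $\Psi_1=\Psi_2$ here. Thus the factor $V\ox e$,
which supplied the monomorphism cancelled in the proof of Theorem \ref{thm:main}, cannot be
omitted.
\end{para}

\end{document}
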